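# Factorization Problems without Strong Regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The factorization theorem solves a Lax equation by means of a matrix Riemann problem. For zero curvature equations it applies, in its usual form, only to *strongly regular* potentials, whose formal Baker function converges. We remove this restriction for $n\times n$ Lax operators which are polynomial, of any degree $p$, in the spectral parameter and whose leading coefficient is constant with simple spectrum. Holomorphic loops are replaced by asymptotically holomorphic ones. Every smooth solution on a compact convex real or complex domain then comes from a factorization problem. In the complex domain the resulting dressing orbit has a local description: a potential is meromorphic and monodromy-free in the whole plane if and only if the coefficients of its Baker series satisfy $|S_k|^{1/k}=o(k^{1/p})$. For the $2\times2$ Zakharov–Shabat operator we also prove that the Baker series belongs to a Gevrey class below 1 exactly when the potential is monodromy-free and its wave function has finite order of growth.

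## 1. Introduction

The dressing method of Zakharov and Shabat [ZS] produces solutions of integrable PDEs from a matrix Riemann problem. In the lectures of Semenov-Tian-Shansky [STS] it appears as an instance of a general *factorization theorem*: the flow of an invariant Hamiltonian is found by exponentiating its gradient and factorizing the result. For PDEs there is an obstacle. The gradients of local Hamiltonians are divergent series, and cannot be exponentiated. The theorem is therefore stated in [STS, §8.6] only for the operators obtained by dressing a free operator with a holomorphic loop. These have convergent Baker functions, like the potentials of Segal and Wilson [SW], and are called *strongly regular*. It is also pointed out there that they are hard to recognize from the potential itself. The class is narrow: we shall see that it does not contain the initial datum $\cos x$ for the nonlinear Schrödinger equation.

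The furthest extension known to me is due to Domrin [D1, D2], who treats Lax operators linear in the spectral parameter. He shows that the factorization survives for Baker series of Gevrey class less than 1. The corresponding potentials are meromorphic in the plane and *monodromy-free*, i.e., all solutions of the auxiliary linear problem are single-valued. He also shows that the flow of degree $q\ge2$ has a local holomorphic solution exactly for series of class $1/q$. The converse question remains: which potentials can be reached by factorization?

We shall prove the following results.

1. *The factorization theorem holds for all smooth solutions* on compact convex domains, for Lax operators of any size and any degree $p$ (Theorem 3.2). In the real case no analyticity is assumed.
2. *In the complex domain its range is exactly the set of monodromy-free potentials* (Theorems 5.1, 5.2). In the whole plane these form a homogeneous space of an explicit group of divergent loops (Theorem 5.4). Membership in this orbit is tested at each pole separately.
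3. For the $2\times2$ problem, *Domrin's class consists exactly of the monodromy-free potentials with wave function of finite order*. This order $\rho$ and the order $\sigma$ of the Borel transform of the Baker series satisfy $\sigma\le\rho\le2\sigma$, and both equalities occur (Theorem 6.2).

Monodromy-free potentials have been studied by Duistermaat and Grünbaum [DG], Gesztesy and Weikard [GW] and Komlov [Ko]. The closest predecessor of Theorem 5.1 is Ishkin's criterion [I] for the scalar Sturm–Liouville equation on a convex curve. Theorem 3.2 is a nonlinear relative of the fundamental principle of Ehrenpreis [Eh], an analogy stressed by Fokas [F]. The order of growth of tau functions is discussed in [D2]; the main point of Theorem 6.2 is the estimate in the opposite direction, $\sigma\le\rho$.

Several tools are borrowed: the $\bar\partial$-dressing [ZM, BC], asymptotically holomorphic functions [Dy], the monotone paths of WKB theory [O], and Simon's equation for the $A$-function [Si]. The key new step is a boundary value problem, described in Section 4, which constructs the dressing loop from the potential.

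## 2. A Few Preliminaries: Baker Series and the Cauchy Transform

We fix two diagonal polynomials $\Lambda(z)=\mathrm{diag}(\lambda_i)$ and $A(z)=\mathrm{diag}(\alpha_i)$, of degrees $p\ge1$ and $q$. The leading coefficient $J$ of $\Lambda$ is assumed to have distinct entries. Put
$$y=(x,t),\qquad \xi(y,z)=x\Lambda(z)+tA(z)=\mathrm{diag}(\xi_i).$$

The variables $x,t$ are either both real or both complex. A *body* is a compact convex set with nonempty interior, containing $0$, in the space of $y$. We also use bodies in the space of $x$ alone; all statements about $t$ are then omitted. A function on a body is *smooth* if it is $C^\infty$ up to the boundary and, in the complex case, holomorphic inside. Smoothness in $z$ always means $C^\infty$. We use the maximum norm for vectors and the corresponding operator norm for matrices. We fix a smooth function $\chi$ with $0\le\chi\le1$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$.

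Let $U=z^pJ+\sum_{0\le k<p}U_k(x)z^k$. There is a unique formal series $\Phi=I+\sum_{k\geq 1}\Phi_kz^{-k}$ with off-diagonal $\Phi_k$ such that
$$U\Phi-\Phi_x=\Phi D,\qquad D\ \text{diagonal}.\tag{2.1}$$
The coefficients of $\Phi$ and $D$ are differential polynomials in the $U_k$. They are found recursively, since $\mathrm{ad}\,J$ is invertible on off-diagonal matrices [STS, §8.4].

We call $U$ a *potential* if $D=\Lambda+O(z^{-1})$. For $\Lambda=zJ$ this just means that $U_0$ is off-diagonal. A *solution* is a family of potentials satisfying the zero curvature equation
$$U_t-V_x+[U,V]=0,\qquad V=(\Phi A\Phi^{-1})_+,\tag{2.2}$$
where the subscript denotes the polynomial part. The *wave function* $E$ is defined by $E_x=UE$, $E_t=VE$, $E(0,z)=I$. The *Baker series* is $S_U(z)=\Phi(0,z)$.

**Lemma 2.1.** *(i) For a smooth solution on a body there is a diagonal series $d=I+O(z^{-1})$, with $d(0,z)=I$, such that $M=\Phi d$ satisfies*
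$$M_x=UM-M\Lambda,\qquad M_t=VM-MA.\tag{2.3}$$
*(ii) Conversely, suppose that a series $M=I+O(z^{-1})$ satisfies (2.3) with some $U,V$ polynomial in $z$. Then $U$ is a solution, $V$ is given by (2.2), and $\Phi=M(\mathrm{diag}\,M)^{-1}$.*

*(iii) A holomorphic germ of a solution, or of a potential, is determined by $S_U$.*

*Proof.* (i) The series $\tilde D=\Phi^{-1}(V\Phi-\Phi_t)$ equals $A+O(z^{-1})$ and satisfies $D_t-\tilde D_x+[D,\tilde D]=0$. If its off-diagonal part had a nonzero leading term $Xz^k$, the term $[J,X]z^{p+k}$ in this identity could not cancel. Hence $\tilde D$ is diagonal and the form $(D-\Lambda)dx+(\tilde D-A)dt$ is closed. Take for $d$ the exponential of its primitive vanishing at $0$.

(ii) By (2.3), $U=(M\Lambda M^{-1})_+$ and $V=(MAM^{-1})_+$. Put $d=\mathrm{diag}\,M$. Then $Md^{-1}$ satisfies (2.1) with $D=\Lambda+d_xd^{-1}$. Equation (2.2) is the compatibility condition of (2.3).

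(iii) Substitute these expressions for $U,V$ into (2.3). We see that all derivatives at $0$ of the coefficients of $M$ are polynomials in the coefficients of $M(0,z)=S_U$. ∎

A function of $z$ is *flat* if it is $O(|z|^{-k})$ at infinity for every $k$. Let $\bar\partial=\partial/\partial\bar z$ and
$$\mathcal C\varphi(z)=\frac1\pi\int_{\mathbb C}\frac{\varphi(w)}{z-w}\,d^2w,\qquad \bar\partial\,\mathcal C\varphi=\varphi .$$
Let $\mathcal B$ be the Banach space of continuous matrix functions on the Riemann sphere. If $|\varphi|\le(1+|z|)^{-2}$, the functions $\mathcal C\varphi$ are uniformly bounded, equicontinuous, and tend to zero uniformly at infinity. Thus $\mathcal C$ is a compact operator into $\mathcal B$ for the norm $\sup(1+|z|)^2|\varphi|$. For flat $\varphi$ there is an asymptotic expansion
$$\mathcal C\varphi\sim\sum_{k\ge1}z^{-k}\,\frac1\pi\int w^{k-1}\varphi(w)\,d^2w ,\tag{2.4}$$
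since the remainder after $k$ terms is $z^{-k}\mathcal C(w^k\varphi)$.

## 3. Factorization Theorem

In the dressing argument one factor must be entire, so that Liouville's theorem can be applied. For the other factor only the behaviour at infinity matters. We may therefore allow it to be non-holomorphic, provided that the defect remains small after conjugation by the free wave function $e^{\xi}$.

**Definition 3.1.** Let $f:\mathbb C\to GL(n)$ be smooth, with $f\to I$ at infinity. Put
$$\mu=f^{-1}\bar\partial f,\qquad \mu_y=e^{\xi(y,z)}\mu\,e^{-\xi(y,z)}.$$
The loop $f$ is *admissible* on a set $K$ if $\mu_y$ is flat uniformly in $y\in K$.

Since $|(\mu_y)_{ij}|=|\mu_{ij}|e^{\mathrm{Re}(\xi_i-\xi_j)}$, a loop admissible on a set is admissible on its convex hull.

The *factorization problem* at $y$ is to find an entire matrix function $E(y,\cdot)$ such that
$$m(y,z):=E(y,z)f(z)e^{-\xi(y,z)}\longrightarrow I\qquad(z\to\infty).\tag{3.1}$$
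It may be written as $e^{\xi}fe^{-\xi}=g_+g_-^{-1}$, with $g_+=e^\xi E^{-1}$ and $g_-=m^{-1}$. A loop which is holomorphic near infinity is admissible on every body. In that case (3.1) is the ordinary Riemann problem on a large circle, and we recover the strongly regular solutions.

**Theorem 3.2.** *Let $K$ be a real or complex body.*

*(i) Let $f$ be admissible on $K$. The set $K_f$ of points where (3.1) is solvable is open in $K$ and contains $0$. The factor $E$ is unique, invertible and smooth in $y\in K_f$. It is the wave function of a solution $U$, and $S_U$ is the asymptotic expansion of $f(\mathrm{diag}\,f)^{-1}$. In the complex case $E$ and $U$ are meromorphic in the interior of $K$.*

*(ii) Every smooth solution on $K$ is obtained in this way from an admissible loop with $K_f=K$.*

We shall say that $U$ is obtained by *dressing* with $f$. Part (ii) is proved in the next section.

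*Proof of (i).* The function $me^\xi f^{-1}$ is entire if and only if $\bar\partial m=m\mu_y$. By Liouville's theorem, (3.1) is thus equivalent to the equation
$$m=I+T_ym,\qquad T_yh=\mathcal C(h\mu_y),\tag{3.2}$$
in $\mathcal B$. The operator $T_y$ is compact. It depends smoothly on $y$, because differentiation in $y$ multiplies the entries of $\mu_y$ by polynomials in $z$.

Suppose that (3.1) is solvable at $y$. Then $\det E\cdot e^{-\mathrm{tr}\,\xi}$ is entire and tends to $1$, so it equals $1$. Hence $E$ and $m$ are invertible. If $h=T_yh$, then $hm^{-1}=(he^\xi f^{-1})E^{-1}$ is entire and tends to $0$, so $h=0$. By the Fredholm alternative, $K_f$ is the set where $1-T_y$ is invertible. This gives openness, uniqueness and smoothness. At $y=0$ we have $E=I$ and $m=f$.

The functions
$$U=E_xE^{-1}=m_xm^{-1}+m\Lambda m^{-1},\qquad V=E_tE^{-1}=m_tm^{-1}+mAm^{-1}$$
are entire in $z$ and have polynomial growth, so they are polynomials. By (3.2) and (2.4), $m$ has an asymptotic expansion $M$ which may be differentiated in $y$. It satisfies (2.3), and Lemma 2.1(ii) applies.

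In the complex case $1-T_y$ is a holomorphic Fredholm family on the connected interior of $K$, and it is invertible at some interior points. Its inverse is meromorphic by the analytic Fredholm theorem. ∎

## 4. Construction of the Dressing Loop

We must now choose, for each large $z$, a basis of solutions of the linear problem which looks like $e^{\xi}$. The usual construction does this sector by sector and produces jumps. We shall instead prescribe the $(i,j)$ entry at the point where $e^{\xi_i-\xi_j}$ is largest, and let this point move smoothly with $z$.

The argument works on a body, and also on an *oval*, i.e., a smooth simple closed curve of positive curvature in the complex $x$-plane. For a $C^\infty$ potential on an oval, $\partial_x$ is the derivative along the curve with respect to the complex coordinate.

### 4.1. A Boundary Value Problem

In this subsection $z$ is fixed. Let $X$ be a body or an oval. Let $Y:X\to GL(n)$ be a single-valued solution of $dY=(d\xi+W)Y$, where $W$ is a matrix 1-form. For a constant matrix $B$ put
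$$h_B=YBe^{-\xi}.$$

**Lemma 4.1.** *Let $y_{ij}\in X$. Suppose that each $y\in X$ is joined to each $y_{ij}$ by a path in $X$, of length at most $\ell$, whose points $y'$ satisfy*
$$|e^{(\xi_i-\xi_j)(y-y')}|\le\kappa .$$
*Suppose that $\delta=\kappa\ell\sup|W|\le1/2$, and set $\mathrm{ev}(B)_{ij}=(h_B)_{ij}(y_{ij})$. Then*
$$\max_{i,j}\sup_X|(h_B)_{ij}|\le2\kappa\max_{i,j}|\mathrm{ev}(B)_{ij}| .\tag{4.1}$$
*There is a unique $B$ with $\mathrm{ev}(B)=I$, and for this $B$ we have $|(h_B)_{ij}-\delta_{ij}|\le2\kappa\delta$ on $X$.*

*Proof.* The function $h=h_B$ satisfies $dh=[d\xi,h]+Wh$. Integration along the given paths yields
$$h_{ij}(y)=e^{(\xi_i-\xi_j)(y-y_{ij})}\,\mathrm{ev}(B)_{ij}+\int_{y_{ij}}^ye^{(\xi_i-\xi_j)(y-y')}(Wh)_{ij}(y').$$
The integral is at most $\delta\max\sup|h_{kl}|$, which gives (4.1). Hence $\mathrm{ev}$ is an injective linear map of the space of matrices into itself, and so it is bijective. The last estimate follows from the same formula. ∎

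On an oval, the triviality of the monodromy is needed precisely for this count of dimensions.

### 4.2. Dependence on the Spectral Parameter

**Proposition 4.2.** *Let $U$ be a smooth solution on a body $X$, or a $C^\infty$ potential on an oval $X\ni0$ whose monodromy is trivial for all $z$. Let $E$ be its wave function. Then there is a loop $f$, admissible on $X$, such that $Efe^{-\xi}\to I$ uniformly on $X$.*

*Proof.* **1. The points $y_{ij}$.** Put $y_{jj}=0$. For $i\ne j$ write $\xi_i-\xi_j=\eta\cdot y$, where $\eta$ is a polynomial in $z$. For large $z$ we have $|\eta|\ge1$.

On an oval, let $y_{ij}$ be the point where $\mathrm{Re}\,\eta x$ is maximal. It is a smooth function of $\eta\neq0$, homogeneous of degree zero. The function $\mathrm{Re}\,\eta x$ increases along both arcs leading from its minimum to its maximum, so we may take $\kappa=1$.

On a body, let $y^*(\eta)$ be a measurable choice of a point maximizing $\mathrm{Re}\,\eta\cdot y$. Let $y_{ij}$ be the convolution of $y^*$ with a smooth probability density supported in the unit ball of the $\eta$-space. This point lies in $X$ by convexity, and has bounded derivatives in $\eta$. Since $X$ is bounded, $\mathrm{Re}\,\eta\cdot y_{ij}$ differs from the maximum by at most a constant. We take straight segments as paths.

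In both cases $\kappa$ and $\ell$ do not depend on $z$. For large $z$ the points $y_{ij}(z)$ are smooth, with first derivatives of polynomial growth.

**2. The formal solution.** We need a single-valued formal solution $M$ of (2.3) on $X$. On a body it is given by Lemma 2.1. On an oval, write $D=\Lambda+\sum_{k\geq 1} D_kz^{-k}$. It suffices to show that $\oint D_k\,dx=0$ for all $k$.

Assume this for the indices below $k$. Let $G$ be the truncation at order $z^{-p-k}$ of the single-valued series $\Phi\exp\sum_{l<k}z^{-l}\int_0^xD_l\,dx$. For large $z$, the function $Y=G^{-1}E$ satisfies the hypotheses of Lemma 4.1 with $W=(D_kz^{-k}+O(z^{-k-1}))dx$. We obtain a single-valued $h=I+O(z^{-1})$, and
$$0=\oint dh_{jj}=\oint(Wh)_{jj}=z^{-k}\oint(D_k)_{jj}\,dx+O(z^{-k-1}).$$
This completes the induction.

**3. The loop.** Choose $s_k\to\infty$ so fast that $\|M_k\|_{C^1(X)}\le2^{-k}s_k^{k/2}$, and now put
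$$G=I+\sum_{k\geq 1}\chi(|z|/s_k)M_kz^{-k}.$$
As in Borel's lemma, $G$ has the asymptotic expansion $M$ in $C^1(X)$, and $\bar\partial G$ is flat. By (2.3), for large $z$ the function $Y=G^{-1}E$ satisfies $dY=(d\xi+W)Y$ with flat $W$. Here and below flatness is uniform on $X$.

Let $B(z)$ be the solution of $\mathrm{ev}(B)=I$. It is smooth in $z$, and $h=h_B$ differs from $I$ by a flat function. At fixed $y$ we have
$$\bar\partial h=h_{\bar\partial B}-G^{-1}(\bar\partial G)h,$$
because $E$ and $\xi$ are holomorphic in $z$. Apply $\bar\partial$ to the identity $h_{ij}(y_{ij}(z),z)=\delta_{ij}$. At the point $y_{ij}$ the $(i,j)$ entry of $[d\xi,h]$ vanishes, so $dh_{ij}=(Wh)_{ij}$ there. Therefore
$$\mathrm{ev}(\bar\partial B)_{ij}=\big(G^{-1}(\bar\partial G)h\big)_{ij}(y_{ij})-\big\langle (Wh)_{ij},\bar\partial y_{ij}\big\rangle .$$
The right side is flat. By (4.1) so is $h_{\bar\partial B}$, and hence so is
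$$e^{\xi}B^{-1}(\bar\partial B)e^{-\xi}=h^{-1}h_{\bar\partial B}.$$
Finally, $EBe^{-\xi}=Gh\to I$ on $X$, and at $y=0$ this gives $B\to I$. For large $s$ the loop $f=I+\chi(|z|/s)(B-I)$ has all the required properties. ∎

This completes the proof of Theorem 3.2.

**Remark 4.3.** In the real case the loop has been constructed from the solution on the whole of $K$. This is natural, since without boundary conditions a smooth solution need not be determined by its initial values.

For hyperbolic flows the initial values suffice. Suppose that $\alpha_i-\alpha_j=c_{ij}(\lambda_i-\lambda_j)$ with real $c_{ij}$, as for the $n$-wave equations. Construct $f$ from any smooth potential on an interval $[a,b]\ni0$. It is automatically admissible on the domain of determinacy, where $a\le x+c_{ij}t\le b$ for all $i\ne j$. Hence (3.1) solves the Cauchy problem on an open part of this domain containing the initial interval.

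## 5. The Dressing Orbit in the Complex Domain

From now on $x$ and $t$ are complex. A meromorphic potential is *monodromy-free* if, for every $z$, all solutions of $\psi_x=U\psi$ are single-valued near each pole. In particular, every holomorphic potential is monodromy-free.

### 5.1. Monodromy-free Potentials

Take the triangular system $\psi_1'=z\psi_1/2+u\psi_2$, $\psi_2'=-z\psi_2/2$ on an oval. Its monodromy is trivial if and only if $\oint ue^{-zx}dx=0$. This holds for all $z$ exactly when $u$ extends holomorphically inside. The general statement differs only in that poles may appear.

**Theorem 5.1.** *Let $U$ be a $C^\infty$ potential on an oval $\Gamma$, with trivial monodromy for all $z$. Then $U$ is the boundary value of a meromorphic potential inside $\Gamma$ with finitely many poles. For every $z$, all solutions of $\psi_x=U\psi$ are meromorphic inside $\Gamma$.*

*Proof.* Move the origin to a point of $\Gamma$. The loop $f$ of Proposition 4.2 is admissible on the convex hull $K$ of $\Gamma$. On $\Gamma$, problem (3.1) is solved by the given wave function. By Theorem 3.2(i), this function extends meromorphically to the interior of $K$, and is smooth in a neighbourhood of $\Gamma$ in $K$. The extension of $U$ is $E_xE^{-1}$. ∎

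**Theorem 5.2.** *Let $\Omega\ni0$ be a convex domain in $\mathbb C$, and let $U$ be a holomorphic germ of a potential at $0$. The following conditions are equivalent:*

*(a) $U$ extends to a monodromy-free meromorphic potential on $\Omega$;*

*(b) for every body $K\subset\Omega$ with $0$ in its interior, $U$ is obtained by dressing with a loop admissible on $K$.*

*Proof.* Theorem 3.2(i) shows that (b) implies (a).

Assume (a). Choose an oval $\Gamma\subset\Omega$ which surrounds $K$ and avoids the poles. The monodromy along $\Gamma$ is trivial. Let $E_0$ be the fundamental solution normalized at a point $x_0\in\Gamma$. The preceding proof, with origin $x_0$, gives a loop $f_0$. The factor which it produces inside $\Gamma$ coincides with $E_0$, because both have the same boundary values. Hence
$$m(x,z)=E_0(x,z)f_0(z)e^{-(x-x_0)\Lambda}\to I$$
locally uniformly inside $\Gamma$, off a finite set. Since $m$ is holomorphic in $x$ near $0$, the maximum principle gives $m(0,z)\to I$ as well.

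Put $f=m(0,\cdot)$. Then $f^{-1}\bar\partial f=e^{-x_0\Lambda}(f_0^{-1}\bar\partial f_0)e^{x_0\Lambda}$, so $f$ is admissible on $K$. The wave function $E=E_0E_0(0,z)^{-1}$ satisfies $Efe^{-x\Lambda}=m$. ∎

### 5.2. The Dressing Group

A potential depends on the loop only through its Baker series, so we should express admissibility in terms of formal series. For $S=I+\sum S_kz^{-k}$ and $\gamma>0$ put
$$\tau_\gamma(S)=\limsup_{k\to\infty}k^{-1/\gamma}|S_k|^{1/k}.$$
Thus $\tau_\gamma(S)<\infty$ means that $S$ is of Gevrey class $1/\gamma$. The next lemma is of a standard kind (cf. [Dy]).

**Lemma 5.3.** *(i) Suppose that $S$ is the expansion of a function $F$, smooth for large $z$, with $\bar\partial F=O(e^{-a|z|^\gamma})$. Then $\tau_\gamma(S)\le(a\gamma e)^{-1/\gamma}$.*

*(ii) If $\tau_\gamma(S)<\tau$, then $S$ is the expansion of a smooth $f:\mathbb C\to GL(n)$ with $\bar\partial f=O(e^{-(|z|/2e\tau)^\gamma})$.*

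*Proof.* (i) Cut off $F$ so that it equals $I$ on a large disc. Then $F=I+\mathcal C\bar\partial F$, and (2.4) gives $|S_k|\le C\int_0^\infty r^ke^{-ar^\gamma}dr$. Now use Stirling's formula.

(ii) Put $s_k=e\tau k^{1/\gamma}$, so that $|S_k|\le Ce^{-k}s_k^k$. Let $F=I+\sum\chi(|z|/s_k)S_kz^{-k}$. The terms with $k>l$ contribute at most $C|z|^{-l-1}\sum e^{-k}s_k^{l+1}$, so $F\sim S$. The $\bar\partial$-derivative of the $k$-th term is $O(e^{-k})$, and it vanishes unless $k\ge(|z|/2e\tau)^\gamma$. Take $f=I+\chi(|z|/s)(F-I)$ with $s$ large. ∎

By the lemma, $\tau_p(S)=0$ if and only if for every $a$ the series $S$ is the expansion of a function with $\bar\partial F=O(e^{-a|z|^p})$. These series therefore form a group $\mathcal G$, which contains all convergent series $I+O(z^{-1})$. Let $\mathcal H$ be its diagonal subgroup. Each coset $S\mathcal H$ contains exactly one series with off-diagonal coefficients, namely $S(\mathrm{diag}\,S)^{-1}$.

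**Theorem 5.4.** *A holomorphic germ of a potential at $0$ extends to a monodromy-free meromorphic potential on $\mathbb C$ if and only if $\tau_p(S_U)=0$. The map $U\mapsto S_U\mathcal H$ is a bijection of the set of these potentials onto $\mathcal G/\mathcal H$.*

*Proof.* For a loop $f$ and large $z$, put $d=\mathrm{diag}\,f$ and $F=fd^{-1}$. Let $\mu^\circ$ be the off-diagonal part of $\mu$. We have $\bar\partial f=f\mu$ and $\bar\partial d=d\,\mathrm{diag}\,\mu+\mathrm{diag}(f\mu^\circ)$. Hence
$$\bar\partial F=\big(f\mu^\circ-F\,\mathrm{diag}(f\mu^\circ)\big)d^{-1}.\tag{5.1}$$

Let $U$ be monodromy-free on $\mathbb C$. By Theorem 5.2, for every $r$ it is obtained from a loop admissible on the disc $|x|\le r$. For this loop
$$|\mu_{ij}|\le Ce^{-r|\lambda_i-\lambda_j|}\le C'e^{-ar|z|^p}\qquad(i\neq j),$$
where $a>0$ depends only on $J$. Since $F\sim S_U$ and $r$ is arbitrary, (5.1) and Lemma 5.3(i) give $\tau_p(S_U)=0$.

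Conversely, let $S\in\mathcal G$ have off-diagonal coefficients. By Lemma 5.3(ii), for every $r$ it is the expansion of a loop admissible on $|x|\le r$. Dressing gives a germ with Baker series $S$. By Lemma 2.1(iii) there is only one such germ, so it does not depend on $r$. Theorem 5.2 now applies. ∎

The same argument solves the holomorphic Cauchy problem with a loop built from the initial data alone.

**Corollary 5.5.** *Let $U$ be a holomorphic germ of a potential, and let $\gamma=\max(p,q)$.*

*(i) If $\tau_\gamma(S_U)<\infty$, equation (2.2) has a holomorphic solution near $0$ with initial value $U$, given by (3.1). If $\tau_\gamma(S_U)=0$, this solution is meromorphic on $\mathbb C^2$. In particular, for $q\le p$ every monodromy-free potential on $\mathbb C$ generates a solution meromorphic on $\mathbb C^2$.*

*(ii) If $q\ge p$ and the leading coefficient of $A$ has distinct entries, the condition $\tau_q(S_U)<\infty$ is also necessary for the existence of a local holomorphic solution.*

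*Proof.* (i) For $|z|\ge1$ we have $|\xi_i-\xi_j|\le C|y||z|^\gamma$. So Lemma 5.3(ii) gives a loop with expansion $S_U$ which is admissible on a small ball in $\mathbb C^2$. If $\tau_\gamma=0$, the ball may be prescribed arbitrarily. Apply Theorem 3.2(i) and Lemma 2.1(iii).

(ii) Theorem 3.2(ii) on a small ball gives a loop with $\mu^\circ=O(e^{-a|z|^q})$ for some $a>0$. Apply (5.1) and Lemma 5.3(i). ∎

For $p=1$ and $q\ge2$, the local solvability criterion is Domrin's theorem [D1].

## 6. The Zakharov–Shabat Operator

Let $\Lambda=\mathrm{diag}(z/2,-z/2)$. Then
$$U=\begin{pmatrix}z/2&u\\ v&-z/2\end{pmatrix},\qquad \Phi=\begin{pmatrix}1&b\\ c&1\end{pmatrix},$$
and (2.1) becomes
$$b_x=zb+u-vb^2,\qquad c_x=-zc+v-uc^2 .\tag{6.1}$$
The substitution $(u,b,z)\leftrightarrow(v,c,-z)$ exchanges the two equations. Write $b=\sum b_kz^{-k}$ and $c=\sum c_kz^{-k}$, and define the *Borel transforms*
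$$\tilde u(s)=-\sum_{k\ge0}b_{k+1}(0)\frac{s^k}{k!},\qquad \tilde v(s)=\sum_{k\ge0}c_{k+1}(0)\frac{(-s)^k}{k!}.$$
The signs are chosen so that $\tilde u=u$ when $v=0$, and $\tilde v=v$ when $u=0$.

### 6.1. Linear Coordinates on the Orbit

The poles of a monodromy-free potential satisfy nonlinear constraints. The Borel transform removes both the poles and the constraints, and it does so without any loss of domain.

**Proposition 6.1.** *Let $\Omega\ni0$ be a convex domain. The map $(u,v)\mapsto(\tilde u,\tilde v)$ is a bijection from the monodromy-free meromorphic potentials on $\Omega$ which are holomorphic at $0$ onto the set of all pairs of holomorphic functions on $\Omega$.*

*Proof.* Take $K$ and $f$ as in Theorem 5.2(b). Formula (5.1) reads
$$\bar\partial F_{12}=\mu_{12}\,\det f/f_{22}^2 .\tag{6.2}$$
Hence $e^{sz}\bar\partial F_{12}$ is flat uniformly in $s\in K$. After cutting off $F$ on a large disc, we obtain from (2.4)
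$$\tilde u(s)=-\frac1\pi\int e^{sz}\,\bar\partial F_{12}\,d^2z .$$
So $\tilde u$ is holomorphic inside $K$. By symmetry, so is $\tilde v$.

Conversely, let $\tilde u,\tilde v$ be holomorphic in $\Omega$. Take an oval in $\Omega$ surrounding $K$, and let $x(z)$ be its point where $\mathrm{Re}\,xz$ is maximal. For large $z$ put $f_{11}=f_{22}=1$ and
$$f_{12}=-\int_0^{x(z)}\tilde u(s)e^{-sz}ds,\qquad f_{21}=-\int_0^{x(-z)}\tilde v(s)e^{sz}ds .$$
Integration by parts shows that $f$ has the required expansion. Moreover, $\bar\partial f_{12}=O(|e^{-x(z)z}|)$ and $\bar\partial f_{21}=O(|e^{x(-z)z}|)$. Since
$$\mu=\frac1{\det f}\begin{pmatrix}-f_{12}\bar\partial f_{21}&\bar\partial f_{12}\\ \bar\partial f_{21}&-f_{21}\bar\partial f_{12}\end{pmatrix},$$
the loop, cut off as usual, is admissible on $K$. We conclude by Lemma 2.1(iii) and Theorem 5.2. ∎

### 6.2. Growth Theorem

Let the potential be monodromy-free on $\mathbb C$ and holomorphic at $0$. Let $\sigma$ be the largest of $1$ and the orders of the entire functions $\tilde u,\tilde v$. Let $\rho$ be the largest of $1$ and the Nevanlinna orders of the entries of $E(x,0)$. Both numbers may be infinite.

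By the formula for the order of an entire function in terms of its Taylor coefficients, $1-1/\sigma$ is the infimum of the positive Gevrey classes containing $S_U$. So $\sigma$ governs which higher flows can be applied to $U$. We want to estimate it without computing the Baker series.

**Theorem 6.2.** *We have $\sigma\le\rho\le2\sigma$. Consequently, the Baker series of a holomorphic germ is of Gevrey class less than $1$ if and only if the germ extends to a monodromy-free potential on $\mathbb C$ with $E(x,0)$ of finite order.*

We begin with an estimate along one ray. It is a weighted variant of Simon's estimate for the $A$-function [Si].

**Lemma 6.3.** *Let the segment $x=re^{i\theta}$, $0\le r\le\ell$, be free of poles. Suppose that a positive Lipschitz function $\varphi(r)$ and a number $L>0$ satisfy*
$$|\varphi'|\le L\varphi,\qquad |u|\le\varphi,\qquad |v|\varphi\le L^2$$
*on it. Then $|\tilde u(\ell e^{i\theta})|\le2\varphi(0)e^{4L\ell}$.*

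*Proof.* Put $\beta(x,s)=-\sum b_{k+1}(x)s^k/k!$, so that $\beta(0,s)=\tilde u(s)$ and $\beta(x,0)=u(x)$.

Take a loop admissible on $|x|\le R$, and apply (6.2) and (2.4) to $m(x,\cdot)$ in place of $f$. This gives $|b_{k+1}(x)|\le C(k+1)!\,(R-|x|)^{-k}$ locally uniformly off a discrete set. By the maximum principle, and since $R$ is arbitrary, $\beta$ is holomorphic for all $s$ and all $x$ off the poles of $U$.

By (6.1), $\beta_x=\beta_s+v\,\beta*\beta$, where $*$ is the convolution $\int_0^s$ in the second variable. Thus
$$\beta(x,s)=u(x+s)-\int_0^sv(x+w)\,(\beta*\beta)(x+w,s-w)\,dw .$$
Put $e_0(r)=e^{-3Lr}$ and
$$g(r)=e^{-4Lr}\max_{0\le a\le\ell-r}\frac{|\beta(ae^{i\theta},re^{i\theta})|}{\varphi(a)}.$$
Since $\varphi(a+w)\le e^{Lw}\varphi(a)$, the integral equation gives
$$g\le e_0+L^2e_0*g*g .$$
Hence $j(r)=L\int_0^rg$ satisfies $j\le(1+j^2)/3$. This function is continuous, vanishes at $0$ and cannot take the value $1$, so $j<1$. Therefore $g\le1+j^2\le2$. ∎

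*Proof of Theorem 6.2.* **1. The inequality $\sigma\le\rho$.** Assume $\rho<\infty$. By symmetry it suffices to estimate $\tilde u$. If $u\equiv0$ then $\tilde u=0$, so we assume $u\not\equiv0$.

The functions $\psi=E_{11}(x,0)$ and $u$ have order at most $\rho$, the latter because $U=E_xE^{-1}$. The linear system at $z=0$ gives
$$uv=(\psi'/\psi)'+(\psi'/\psi)^2-(u'/u)(\psi'/\psi).\tag{6.3}$$
Fix $\rho_1>\rho$ and let $R$ be large. Let $x_j$ be the zeros and poles of $u$ and $\psi$ in $|x|<2R$, counted with multiplicity. Differentiating the Poisson–Jensen formula in this disc once and twice, we find that for $|x|\le R$
$$|u'/u|+|\psi'/\psi|+|(\psi'/\psi)'|^{1/2}\le C\Big(R^{\rho_1-1}+\sum_j|x-x_j|^{-1}\Big).\tag{6.4}$$

Choose $r_0>0$ so that $U$ is holomorphic for $|x|\le r_0$ and $u\ne0$ on $|x|=r_0$. Put $\varphi(r)=C_0|u(\max(r,r_0)e^{i\theta})|$, with $C_0$ so large that $|u|\le\varphi$ on all rays. Let $\theta_j=\arg x_j$. On the ray of direction $\theta$ we have $|x-x_j|\ge|x_j||\sin(\theta-\theta_j)|$. By (6.3) and (6.4), for all but finitely many $\theta$ Lemma 6.3 applies to every $\ell\le R$ with
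$$L(\theta)=C\Big(R^{\rho_1-1}+\sum_{x_j\ne0}\frac1{|x_j|\,|\sin(\theta-\theta_j)|}\Big).$$
So the smooth subharmonic function $\Theta=\log(1+|\tilde u|^2)$ is at most $CRL(\theta)$ on this radius of the disc $|x|\le R$.

The function $L$ need not be integrable, but its powers $L^\vartheta$ with $0<\vartheta<1$ are. Indeed,
$$\int_0^{2\pi}L^\vartheta d\theta\le C\Big(R^{\vartheta(\rho_1-1)}+\sum_{x_j\ne0}|x_j|^{-\vartheta}\Big)\le CR^{\rho_1-\vartheta},$$
because the number of nonzero $x_j$ in $|x|\le r$ is $O(r^{\rho_1})$. For a smooth nonnegative subharmonic function and any $\vartheta>0$, the local maximum principle [GT, Theorem 9.20] states that
$$\sup_{|x|\le R/2}\Theta^\vartheta\le C_\vartheta R^{-2}\int_{|x|\le R}\Theta^\vartheta\,d^2x .$$
The right side is $O(R^{\rho_1})$. Hence $\tilde u$ has order at most $\rho_1/\vartheta$. Let $\rho_1\to\rho$ and $\vartheta\to1$.

**2. The inequality $\rho\le2\sigma$.** Assume $\sigma<\infty$. Fix $\sigma_1>\sigma$ and define $\gamma>1$ by $1/\gamma+1/\sigma_1=1$. Then $\tau_\gamma(S_U)<\infty$. By Lemmas 5.3(ii) and 2.1(iii), $U$ is obtained from a loop with $\bar\partial f=O(e^{-a|z|^\gamma})$, which is admissible on every disc.

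Put $f_x=e^{x\Lambda}fe^{-x\Lambda}$; the subscript here is not a derivative. Let $|x|\le R$, $R\ge1$, and $\nu=R^{\sigma_1}$. We have
$$|f_x^{\pm1}|\le Ce^{R|z|},\qquad|\bar\partial f_x^{\pm1}|\le Ce^{R|z|-a|z|^\gamma}.$$
By Young's inequality,
$$(1+|z|)^{i+2}e^{2R|z|-a|z|^\gamma}\le e^{C\nu}\omega_i,\qquad \omega_i=C_1^{\,i+1}(i+1)^{i/\gamma},\tag{6.5}$$
where the constants do not depend on $R$ or $i\geq 0$.

For a function $H$ with flat $\bar\partial H$, put $H^-=\mathcal C\bar\partial H$. Then $H^+=H-H^-$ is entire. If (3.1) is solvable at $x$, the entire function $P=Ee^{-x\Lambda}$ satisfies $Pf_x=m=I+(Pf_x)^-$. Therefore
$$P=(f_x^{-1})^++\big((Pf_x)^-f_x^{-1}\big)^+ .$$
Since $P=mf_x^{-1}$ is of exponential type, we may substitute its Taylor series $\sum P_iz^i$ term by term. We get
$$P_j=Q_j+\sum_iP_iQ_{ij},$$
where $Q_j$ and $Q_{ij}$ are the $j$-th Taylor coefficients of $(f_x^{-1})^+$ and $((z^if_x)^-f_x^{-1})^+$. They are entire in $x$. Moreover $Q_{ij}(0)=0$, since an entire function which tends to zero vanishes.

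By (6.5) and the boundedness of $\mathcal C$, we have $|(z^if_x)^-|\le e^{C\nu}\omega_i$. A second application gives $|((z^if_x)^-f_x^{-1})^+|\le e^{C\nu}\omega_ie^{R|z|}$. Similarly, $|(f_x^{-1})^+|\le e^{C\nu+R|z|}$. Cauchy's inequalities now yield
$$|Q_j|\le e^{C\nu}(eR/j)^j,\qquad|Q_{ij}|\le e^{C\nu}\omega_i\,(eR/j)^j ,$$
where the last factor is $1$ for $j=0$. Note that
$$e^{2j}\omega_j(eR/j)^j\le C(C\nu/j)^{j/\sigma_1}\le e^{C'\nu}.$$
The sequence $Z_j=e^j\omega_jP_j$ is square summable, because $P$ is of exponential type and $\gamma>1$. By the last two displays, it satisfies a system $Z=Z^0+Z\mathcal K$ with
$$|Z^0_j|\le e^{C\nu-j},\qquad|\mathcal K_{ij}|\le e^{C\nu-i-j},\qquad\mathcal K(0)=0 .$$

Thus $\mathcal K(x)$ is an entire family of trace class operators, with singular values $s_k\le e^{C\nu-\varepsilon k}$ for some fixed $\varepsilon>0$. For any trace class operator, both $|\det(1-\mathcal K)|$ and $\|\det(1-\mathcal K)(1-\mathcal K)^{-1}\|$ are at most $\prod(1+s_k)$ [GK, Ch. V, §5]. Here this product is at most $e^{C\nu^2}$, and the determinant equals $1$ at $x=0$. Hence $E(x,0)=P_0$ is a quotient of entire functions of order at most $2\sigma_1$. Let $\sigma_1\to\sigma$.

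The last assertion of the theorem follows from the two inequalities and Theorem 5.4. ∎

**Example 6.4.** (a) Let $v=0$ and let $u$ be entire. Then $\tilde u=u$ and $E_{12}(x,0)=\int_0^xu$, so $\rho=\sigma$.

(b) Let $u=1$ and $v=2\wp(x+x_0)$. The linear problem is the Lamé equation $\psi''=(v+z^2/4)\psi$. Hermite's solutions have logarithmic derivatives
$$w_\pm=\frac{\wp'(x+x_0)\mp\wp'(a)}{2(\wp(x+x_0)-\wp(a))},\qquad\wp(a)=z^2/4 .$$
These are meromorphic at $z=\infty$, and we label them so that $w_\pm\sim\pm z/2$. Then $c=w_+-z/2$ and $b=(w_--z/2)^{-1}$ converge, so $\sigma=1$. Since $\wp$ has order $2$, we get $\rho=2=2\sigma$.

(c) Let $u=v=\cos x$. Then $E_{11}(x,0)=\cosh\sin x$, so $\rho=\sigma=\infty$. This potential is not strongly regular, and its Baker series lies in no Gevrey class below $1$. It does belong to the orbit of Theorem 5.4.

### 6.3. Higher Flows and Strong Regularity

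Let $A=z^{q-1}\Lambda$ with $q\ge2$. For $q=2$, equation (2.2) is the complexified nonlinear Schrödinger equation. For $q=3$ it contains the mKdV equation ($u=v$) and the KdV equation ($u=1$). We can now give conditions for solvability which do not mention the Baker series.

**Corollary 6.5.** *Put $q'=q/(q-1)$. If the initial potential is monodromy-free on $\mathbb C$ and $\rho<q'$, the Cauchy problem has a solution meromorphic on $\mathbb C^2$. For $\rho=q'$ even a local holomorphic solution may fail to exist. Conversely, if a local holomorphic solution exists, the initial potential is monodromy-free on $\mathbb C$ and $\rho\le2q'$.*

*Proof.* The condition $\tau_q(S_U)<\infty$ means that $\tilde u,\tilde v$ are entire and are $O(e^{C|s|^{q'}})$. If $\sigma<q'$, then $\tau_q(S_U)=0$. Now combine Theorems 5.4 and 6.2 with Corollary 5.5. For the borderline case take $v=0$ and an entire $u$ of order $q'$ and infinite type. ∎

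Let us finally return to strong regularity. Theorem 5.4 gives an exact local description of the enlarged orbit. I do not have an equally exact description of the strongly regular potentials inside it, but the growth theorem provides a necessary condition and a sufficient one.

**Corollary 6.6.** *If $S_U$ converges, then $U$ is monodromy-free on $\mathbb C$ and $\rho\le2$. Conversely, let $U$ be monodromy-free on $\mathbb C$ with $\rho<\infty$. Suppose that $u,v$ are bounded on a finite set of rays from the origin which divide the plane into angles smaller than $\pi/\rho$. Then $S_U$ converges.*

*Proof.* The series $S_U$ converges exactly when $\tilde u,\tilde v$ are entire of exponential type. The first assertion therefore follows from Theorems 5.4 and 6.2. For the second, Lemma 6.3 with constant $\varphi$ shows that $\tilde u,\tilde v$ are $O(e^{C|s|})$ on the given rays. Their order is at most $\rho$, so the Phragmén–Lindelöf theorem gives a bound of the same form in each angle. ∎
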